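\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\Sy}{\mathrm S}
\newcommand{\U}{\mathrm U}
\newcommand{\Hc}{\mathrm H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\title[The Duflo isomorphism in positive characteristic]{The Duflo isomorphism for nilpotent Lie algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the isomorphism of Duflo and Kontsevich holds in characteristic $p$, in all cohomological degrees, for nilpotent Lie algebras of class less than $p$. For every prime $p$ it fails in class $p$, already for the center. This disproves a conjecture of A.~Braun and determines the nilpotency classes for which it is true.
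\end{abstract}
\maketitle

\section{Introduction}

A finite dimensional Lie algebra $\g$ over a field $k$ comes with two commutative algebras: the invariants $\Sy(\g)^\g$ of its symmetric algebra, and the center $\U(\g)^\g$ of its enveloping algebra.

\medskip

In characteristic zero they are isomorphic. For nilpotent $\g$ this is a theorem of Dixmier \cite{Di}, and the isomorphism is the symmetrization map. The general case is due to Duflo \cite{Du}. Kontsevich \cite{K} extended it to an isomorphism of graded algebras
\[
\Hc^\bullet(\g,\Sy(\g))\cong \Hc^\bullet(\g,\U(\g)),
\]
see also \cite{PT}. The left-hand side is the Poisson cohomology of $\g^*$, and the right-hand side is the Hochschild cohomology of $\U(\g)$.

\medskip

In characteristic $p$ the usual formula for the symmetrization has no meaning in degrees $\geq p$, and there are many more invariants. Take for instance the Heisenberg algebra $[x,y]=z$. Both rings of invariants are $k[z]$ in characteristic zero and $k[x^p,y^p,z]$ in characteristic $p$. Most invariants thus do not lift to characteristic zero, and Dixmier's theorem says nothing about them.

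A conjecture attributed to A.~Braun, see \cite{BS}, predicts that $\Sy(\g)^\g$ and $\U(\g)^\g$ are nevertheless isomorphic for every nilpotent $\g$. General properties of these rings were studied by Braun and Vernik \cite{BV}. The conjecture was proved by Ben-Shimol \cite{BS} for the nilradicals of Borel subalgebras of classical type, and by de Jesus and Schneider \cite{JS1} for the standard filiform algebras. These proofs rest on explicit descriptions of the two rings. We know of no earlier result on the products in higher cohomological degree. For the comparison of $\Sy(\g)$ and $\U(\g)$ as modules, see \cite{FP}.

Our approach uses no generators. Following Kashiwara and Vergne \cite{KV}, we write the Campbell--Hausdorff series as the sum of a conjugate of $x$ and a conjugate of $y$. In the range of the Lazard correspondence \cite{L} this can be done without dividing by $p$, a fact used by Boyarchenko and Sabitova \cite{BoS} in the orbit method for $p$-groups. In characteristic zero, one passes from such a formula to cohomology by integrating a homotopy along a flow, see \cite{AM}. This step is not available in characteristic $p$. We replace it by the observation that the formula defines an operator on every object of an abelian category, on which Lie algebra cohomology is a universal $\delta$-functor. It then suffices to compute this operator in degree $0$.

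The bound on the nilpotency class required by this argument turns out to be exact.

\begin{Thm}[see Theorems \ref{t-duflo}, \ref{t-odd} and \ref{t-two}]\label{main}
Let $k$ be a field of characteristic $p>0$ and let $c\geq 1$. The following are equivalent.
\begin{enumerate}
\item[$(i)$] $c<p$.
\item[$(ii)$] For every finite dimensional nilpotent Lie algebra $\g$ over $k$ of class at most $c$, the graded algebras $\Hc^\bullet(\g,\Sy(\g))$ and $\Hc^\bullet(\g,\U(\g))$ are isomorphic.
\item[$(iii)$] For every such $\g$, the $k$-algebras $\Sy(\g)^\g$ and $\U(\g)^\g$ are isomorphic.
\end{enumerate}
\end{Thm}

\begin{Rem}
The isomorphism in $(ii)$ is induced by a natural filtered map $\Sy(\g)\to\U(\g)$. We construct it over any ring in which $c!$ is invertible. It also descends to all reduced enveloping algebras, see Theorem~\ref{t-red}.
\end{Rem}

Section~\ref{s-2} contains the proof that $(i)$ implies $(ii)$. We first construct the symmetrization, then compare the two products, and finally pass to reduced enveloping algebras. Clearly $(ii)$ implies $(iii)$. Section~\ref{s-3} is devoted to examples; they include, for each $p$, a Lie algebra of class $p$ which violates $(iii)$.

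\section{A comparison of the products on the symmetric and enveloping algebras}\label{s-2}

\subsection{Symmetrization with small denominators}\label{ss-2-1}

We fix $c\geq1$, the ring $\Lambda=\mathbb Z[1/c!]$, and a commutative $\Lambda$-algebra $K$.

\begin{Def}\label{d-depth}
A Lie algebra $\g$ over $K$ has {\em depth at most $c$} if it has a finite basis $e_1,\dots,e_n$, with {\em weights} $w_i\in\{1,\dots,c\}$, such that $[e_i,e_j]$ lies in the span of the $e_l$ with $w_l\geq w_i+w_j$.
\end{Def}

Over a field this means that $\g$ is finite dimensional and nilpotent of class at most $c$: choose a basis adapted to the lower central series. Throughout this section $\g$ has depth at most $c$. We write $S=\Sy(\g)$ and $U=\U(\g)$, and let $\g$ act on both by the adjoint action.

We denote by $\f(x_1,\dots,x_N)$, or simply $\f$, the free nilpotent Lie algebra of class $c$ over $\Lambda$ on the given generators. It is a free $\Lambda$-module, graded by the degrees in the generators. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $\Sy(\f)$ and $\U(\f)$ embed in their extensions of scalars to $\mathbb Q$.

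The Campbell--Hausdorff series, truncated after degree $c$, is an element
\[
H(x,y)=x+y+\tfrac12[x,y]+\cdots\in\f(x,y).
\]
Indeed, for $m\leq c$ the component of degree $m$ of $\log(e^xe^y)$ has coefficients in $\Lambda$, and the Dynkin--Specht--Wever formula writes it as a Lie polynomial at the cost of a division by $m$.

We use auxiliary commuting variables $\eps_1,\dots,\eps_N$ with $\eps_i^2=0$, and set $\eps_I=\prod_{i\in I}\eps_i$. Exponentials in symmetric algebras are written $e^X$, and exponentials in enveloping algebras are written $\exp X$.

\begin{Lem}\label{l-int}
Let $\f=\f(x_1,\dots,x_N)$, with $N$ arbitrary. Then the element
\[
s_N=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}x_{\sigma(1)}\cdots x_{\sigma(N)}
\]
of $\U(\f)\otimes\mathbb Q$ belongs to $\U(\f)$.
\end{Lem}

\begin{proof}
We claim that all coefficients of $\exp X$ lie in $\U(\f)$ whenever $X=\sum_{I\neq\emptyset}\eps_I\ell_I$ with $\ell_I\in\f$. Choose a total order on the subsets of $\{1,\dots,N\}$ which refines inclusion. If $X\ne0$, let $I$ be the first subset with $\ell_I\neq0$, and set $X'=H(-\eps_I\ell_I,X)$. Then $X'$ has coefficients in $\f$, and
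\[
\exp X=(1+\eps_I\ell_I)\exp X'.
\]
Moreover, $X'$ differs from $X-\eps_I\ell_I$ by terms involving only the $\eps_J$ with $J\supsetneq I$. Hence the coefficients of $X'$ vanish for all subsets up to and including $I$. The claim follows by descending induction on $I$.

Finally, $s_N$ is the coefficient of $\eps_1\cdots\eps_N$ in $\exp(\sum_i\eps_ix_i)$.
\end{proof}

Since $s_N$ has degree one in each generator, we may write
\[
s_N=\sum_\sigma\lambda_\sigma\, x_{\sigma(1)}\cdots x_{\sigma(N)}\quad\text{in }\U(\f),\qquad\lambda_\sigma\in\Lambda.
\]
Passing to the abelianization of $\f$ shows that $\sum_\sigma\lambda_\sigma=1$. We define the {\em symmetrization} $\beta\colon S\to U$ by $\beta(1)=1$ and
\[
\beta(y_1\cdots y_N)=\sum_\sigma\lambda_\sigma\, y_{\sigma(1)}\cdots y_{\sigma(N)},\qquad y_i\in\g.
\]
The right-hand side is the image of $s_N$ under $x_i\mapsto y_i$. It is therefore symmetric and independent of the choice of the $\lambda_\sigma$, and it is clearly multilinear. So $\beta$ is well defined. It is $\g$-linear by the Leibniz rule. It induces the PBW isomorphism on associated graded algebras, hence it is bijective. If $\mathbb Q\subset K$, it is the usual symmetrization.

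Next we attach to each $P\in\f(x,y)$ a map $P_*\colon S\otimes S\to S$. Given a monomial $m=x_1\cdots x_a\otimes y_1\cdots y_b$ with factors in $\g$, put
\begin{equation}\label{eq-XY}
X=\sum_{i=1}^a\eps_ix_i,\qquad Y=\sum_{j=1}^b\eps_{a+j}y_j,\qquad P(X,Y)=\sum_{I\neq\emptyset}\eps_IP_I.
\end{equation}
Thus $P_I\in\g$ is a combination of Lie monomials, each containing exactly once every factor of $m$ labeled by $I$. We set $P_*(1\otimes1)=1$ and
\begin{equation}\label{eq-P}
P_*(m)=\sum_{\pi}\prod_{I\in\pi}P_I,
\end{equation}
where $\pi$ runs over the partitions of the set $\{1,\dots,a+b\}$. This expression is multilinear, and symmetric in the $x_i$ and in the $y_j$. So it defines a linear map, which is $\g$-linear by the Leibniz rule. If $\mathbb Q\subset K$, comparing the coefficients of each $\eps_J$ gives
\begin{equation}\label{eq-exp}
P_*(e^X\otimes e^Y)=e^{P(X,Y)}.
\end{equation}

\begin{Rem}\label{r-transfer}
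The maps $\beta$ and $P_*$, the products, the coproducts and the adjoint actions are compatible with all $\Lambda$-linear Lie homomorphisms $\f\to\g$. Consider an identity between two maps on $S\otimes S$ composed of these operations. To prove it, we may assume that $K=\Lambda$, that $\g=\f(x_1,\dots,x_a,y_1,\dots,y_b)$, and that the argument is the monomial $m$ above. We may then extend scalars to $\mathbb Q$. Since $m$ is a coefficient of $e^X\otimes e^Y$, it suffices to check the identity over $\mathbb Q$ on $e^X\otimes e^Y$, with $X$ and $Y$ as in \eqref{eq-XY}.
\end{Rem}

\begin{Lem}\label{l-gutt}
For $f_1,f_2\in S$ we have $\beta(f_1)\beta(f_2)=\beta\bigl(H_*(f_1\otimes f_2)\bigr)$.
\end{Lem}

\begin{proof}
Over $\mathbb Q$ we have $\beta(e^Z)=\exp Z$ for $Z=X$, $Y$ and $H(X,Y)$. By Remark~\ref{r-transfer} and \eqref{eq-exp}, the claim reduces to $\exp X\exp Y=\exp H(X,Y)$.
\end{proof}

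\subsection{The Kashiwara--Vergne operator on equivariant comodules}\label{ss-2-2}

We need only the first of the two equations of Kashiwara and Vergne, in the integrated form used in \cite{BoS}. We include the short proof.

\begin{Lem}\label{l-kv}
There are $A,B\in\f(x,y)$ such that $H(x,y)=e^{\ad A}x+e^{\ad B}y$.
\end{Lem}

\begin{proof}
The exponentials are defined over $\Lambda$, since $(\ad A)^c=(\ad B)^c=0$. For $A=B=0$ the equation holds in degree $1$. Suppose that it holds in degrees less than $m$, where $m\geq2$. As $\f(x,y)$ is spanned by left-normed brackets, the component of degree $m$ of $H-e^{\ad A}x-e^{\ad B}y$ has the form $[A',x]+[B',y]$, with $A',B'\in\f(x,y)$ of degree $m-1$. Then $A+A'$ and $B+B'$ solve the equation in degrees at most $m$.
\end{proof}

Fix such $A$ and $B$. Let $\h=\g\oplus\g$, so that $\U(\h)=U\otimes U$, and embed $\g$ diagonally in $\h$. Let $M=\Sy(\h)=S\otimes S$, with the coproduct $\Delta$ for which $\h$ is primitive. The coproduct and the counit are $\h$-linear for the adjoint action. We define
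\[
\theta=(\beta A_*\otimes\beta B_*)\circ\Delta\colon M\longrightarrow\U(\h).
\]
This map satisfies $\theta(1)=1$, and it commutes with the adjoint action of the diagonal subalgebra $\g$.

\begin{Def}
An {\em equivariant comodule} is an $\h$-module $N$ with a counital right $M$-comodule structure $\rho\colon N\to N\otimes M$ which is $\h$-linear. Writing $\rho(n)=\sum n_{(0)}\otimes n_{(1)}$, we define
\[
\Theta_N\colon N\to N,\qquad \Theta_N(n)=\sum\theta(n_{(1)})\cdot n_{(0)}.
\]
\end{Def}

Since $M$ is free over $K$, equivariant comodules form an abelian category $\mathcal C$, and the forgetful functor to $\h$-modules is exact. The basic example is $M$ itself, with $\rho=\Delta$. We denote by $\mathrm m\colon M\to S$ the product of $S$.

\begin{Prop}\label{p-theta}
The operators $\Theta_N$ have the following properties.
\begin{enumerate}
\item[$(i)$] They are natural in $N$ and commute with the diagonal action of $\g$.
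\item[$(ii)$] $\Theta_N(n)=n$ for every $n\in N^\h$.
\item[$(iii)$] $\mathrm m\circ\Theta_M=H_*$.
\end{enumerate}
\end{Prop}

\begin{proof}
$(i)$ Naturality is clear. For $\xi$ in the diagonal subalgebra, the equivariance of $\rho$ and of $\theta$ gives
\[
\Theta_N(\xi n)=\sum\theta(n_{(1)})\,\xi\, n_{(0)}+\sum[\xi,\theta(n_{(1)})]\,n_{(0)}=\xi\,\Theta_N(n).
\]

$(ii)$ Definition~\ref{d-depth} provides a weighted basis of $\h$. Let $F^wM$ and $F^w\U(\h)$ be the spans of all products of basis vectors of total weight at least $w$. The antipode $\tau$ of $\U(\h)$ preserves this filtration, and the adjoint action satisfies
\[
F^w\U(\h)\cdot F^{w'}M\subset F^{w+w'}M.
\]
If $m$ is a monomial, then $\theta(m)$ is a combination of products of Lie monomials in which every factor of $m$ occurs exactly once. Hence $\theta(F^wM)\subset F^w\U(\h)$.

Let $(m_\alpha)$ be the monomial basis of $M$, with $m_0=1$. Let $w_\alpha$ be the weight of $m_\alpha$, and let $m_\alpha^*$ be the corresponding coordinate function. Write $\rho(n)=\sum_\alpha n_\alpha\otimes m_\alpha$, so that $n_0=n$. The tensor $\rho(n)$ is $\h$-invariant. Thus $(u\otimes1)\rho(n)=(1\otimes\tau(u))\rho(n)$ for all $u\in\U(\h)$, that is,
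\begin{equation}\label{eq-swap}
u\cdot n_\alpha=\sum_\gamma m_\alpha^*\bigl(\tau(u)\cdot m_\gamma\bigr)\,n_\gamma.
\end{equation}
Take $\alpha\neq0$ and $u=\theta(m_\alpha)$. For $\gamma\neq0$ we have $\tau(u)\cdot m_\gamma\in F^{w_\alpha+w_\gamma}M$ with $w_\gamma\geq1$, so $m_\alpha^*$ vanishes on this element. For $\gamma=0$ the element $\tau(u)\cdot m_0$ is a scalar, and $m_\alpha^*$ vanishes on it too. By \eqref{eq-swap}, $\theta(m_\alpha)\cdot n_\alpha=0$ for all $\alpha\ne0$. Therefore $\Theta_N(n)=\theta(1)\cdot n_0=n$.

$(iii)$ We use Remark~\ref{r-transfer}. The element $e^X\otimes e^Y$ is group-like, so \eqref{eq-exp} gives
\[
\theta(e^X\otimes e^Y)=\exp A(X,Y)\otimes\exp B(X,Y).
\]
The element $\exp A(X,Y)$ acts on the symmetric algebra by the algebra automorphism extending $e^{\ad A(X,Y)}$, and likewise for $B$. Hence
\[
\Theta_M(e^X\otimes e^Y)=e^{X'}\otimes e^{Y'},\qquad X'=e^{\ad A(X,Y)}X,\quad Y'=e^{\ad B(X,Y)}Y.
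\]
By Lemma~\ref{l-kv}, $X'+Y'=H(X,Y)$. We conclude by \eqref{eq-exp}.
\end{proof}

By $(i)$, the operator $\Theta_N$ acts on $\Hc^\bullet(\g,N)$. Let $\res\colon\Hc^\bullet(\h,N)\to\Hc^\bullet(\g,N)$ be the restriction to the diagonal. The next lemma extends $(ii)$ to all degrees.

\begin{Lem}\label{l-delta}
For every equivariant comodule $N$ we have $\Theta_N\circ\res=\res$ on $\Hc^\bullet(\h,N)$.
\end{Lem}

\begin{proof}
Both sides are morphisms of $\delta$-functors $\Hc^\bullet(\h,-)\to\Hc^\bullet(\g,-)$ on $\mathcal C$, by Proposition~\ref{p-theta}, $(i)$. They agree in degree $0$, by $(ii)$. If a $\delta$-functor is effaceable in positive degrees, then a morphism out of it is determined by its component of degree $0$ \cite[Proposition 2.2.1]{G}. It thus suffices to embed $N$ in an object of $\mathcal C$ without higher $\h$-cohomology.

For a $K$-module $V$, let $\mathcal I(V)=\Hom_K(\U(\h),V)$ be the coinduced $\h$-module. It has no higher cohomology, because a projective resolution of $K$ over $\U(\h)$ splits over $K$. The action of $\h$ on $N$ gives an $\h$-linear injection $N\to \mathcal I(N)$. Consider the composition
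\[
N\xrightarrow{\ \rho\ }N\otimes M\longrightarrow \mathcal I(N)\otimes M,
\]
where the last two terms carry the tensor product action of $\h$ and the coaction $\mathrm{id}\otimes\Delta$. Both maps are injective morphisms in $\mathcal C$.

As an $\h$-module, $M$ is the direct sum of the $\Sy^j(\h)$, which are free of finite rank over $K$. The tensor identity gives $\mathcal I(N)\otimes\Sy^j(\h)\cong \mathcal I(N\otimes\Sy^j(\h))$. The cohomology of $\h$ commutes with direct sums, since $\h$ has finite rank. Hence $\mathcal I(N)\otimes M$ has no higher cohomology.
\end{proof}

\begin{Thm}\label{t-duflo}
Let $K$ be a commutative ring in which $c!$ is invertible, and let $\g$ be a Lie algebra of depth at most $c$ over $K$. Then $\beta$ induces an isomorphism of graded algebras
\[
\Hc^\bullet(\g,\Sy(\g))\longrightarrow\Hc^\bullet(\g,\U(\g)).
\]
In particular, it restricts to an algebra isomorphism from $\Sy(\g)^\g$ to the center of $\U(\g)$.
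\end{Thm}

\begin{proof}
Since $\beta$ is an isomorphism of $\g$-modules, only the multiplicativity is in question. Let $a,b\in\Hc^\bullet(\g,S)$, and let $a\times b\in\Hc^\bullet(\h,M)$ be their external product. Their cup product with values in $S\otimes S$ is $\res(a\times b)$. We use, in this order, Lemma~\ref{l-gutt}, Proposition~\ref{p-theta}, $(iii)$, and Lemma~\ref{l-delta}:
\begin{align*}
\beta(a)\beta(b)&=\beta H_*\res(a\times b)=\beta\,\mathrm m\,\Theta_M\res(a\times b)\\
&=\beta\,\mathrm m\res(a\times b)=\beta(ab).\qedhere
\end{align*}
\end{proof}

\subsection{Reduced enveloping algebras}\label{ss-2-3}

Let now $K=k$ be a field of characteristic $p>c$. We recall Jacobson's formula \cite[Chapter V]{J}. In an associative $\mathbb F_p$-algebra,
\begin{equation}\label{eq-jac}
(a+b)^p=a^p+b^p+\sum_{i=1}^{p-1}j_i(a,b),
\end{equation}
where $i\,j_i(a,b)$ is the coefficient of $\lambda^{i-1}$ in $\bigl(\ad(\lambda a+b)\bigr)^{p-1}(a)$.

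Brackets of length $p$ vanish in $\g$. Hence $x\mapsto x^p$ is an additive map from $\g$ to the center of $U$, and $\g$ is a restricted Lie algebra with zero $p$-operation. For $\chi\in\g^*$, let $S_\chi$ and $U_\chi$ be the quotients of $S$ and $U$ by the ideals generated by the elements $x^p-\chi(x)^p$, $x\in\g$. These are the reduced symmetric and enveloping algebras, see \cite{PS}. Both are modules over the restricted enveloping algebra $U_0$, through the adjoint action. We write $\Hc^\bullet(U_0,-)=\mathrm{Ext}^\bullet_{U_0}(k,-)$.

\begin{Lem}\label{l-p}
Let $P\in\f(x,y)$ have linear part $\lambda x+\mu y$. For $\xi\in\g$ and $f_1,f_2\in S$ we have
\[
P_*(\xi^pf_1\otimes f_2)=(\lambda\xi)^pP_*(f_1\otimes f_2),\qquad
P_*(f_1\otimes \xi^pf_2)=(\mu\xi)^pP_*(f_1\otimes f_2).
\]
Moreover, $\beta(\xi^pf)=\xi^p\beta(f)$ for all $f\in S$.
\end{Lem}

\begin{proof}
We prove the first identity for monomials; the second is symmetric. The group $\mathbb Z/p$ rotates the $p$ copies of $\xi$. It thereby acts on the partitions in \eqref{eq-P}, and the summands are constant on orbits. So only the fixed partitions contribute.

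In a fixed partition, either all copies of $\xi$ lie in one block, or they lie in $p$ blocks which are permuted cyclically. In the first case, that block $I$ has more than $c$ elements, and $P_I=0$. In the second case, none of the $p$ blocks contains another factor, since such a block would be fixed. These blocks are then singletons, each contributing $\lambda\xi$, and the remaining factors are partitioned arbitrarily. This proves the identity.

Finally, $\beta(\xi^p)=\xi^p$ because $\sum_\sigma\lambda_\sigma=1$. Also $H_*(1\otimes f)=f$. Lemma~\ref{l-gutt} now gives $\xi^p\beta(f)=\beta\bigl(H_*(\xi^p\otimes f)\bigr)=\beta(\xi^pf)$.
\end{proof}

\begin{Thm}\label{t-red}
Let $\g$ be a finite dimensional nilpotent Lie algebra of class less than $p$ over $k$. For every $\chi\in\g^*$, the map $\beta$ induces an isomorphism of graded algebras
\[
\Hc^\bullet(U_0,S_\chi)\longrightarrow\Hc^\bullet(U_0,U_\chi).
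\]
In particular, the center of $U_\chi$ is isomorphic to $S_\chi^\g$.
\end{Thm}

\begin{proof}
By Lemma~\ref{l-p}, $\beta$ induces an isomorphism of $U_0$-modules $S_\chi\to U_\chi$. The kernel of $M\to M_0=S_0\otimes S_0$ is an ideal generated by primitive elements, hence a coideal. By the same lemma, $\theta$ descends to a map $M_0\to U_0\otimes U_0$.

Replace $\mathcal C$ by the category $\mathcal C_0$ of $(U_0\otimes U_0)$-modules with an equivariant coaction of $M_0$. The operators $\Theta_N$ are defined on $\mathcal C_0$ by the same formula. The proofs of Proposition~\ref{p-theta}, $(i)$ and $(ii)$, apply without change, with the basis of $M_0$ given by the monomials with exponents less than $p$. The proof of Lemma~\ref{l-delta} applies to the cohomology of $U_0\otimes U_0$ and of $U_0$, using the embedding of $N$ in $\Hom_k(U_0\otimes U_0,N)\otimes M_0$.

The coproduct of $M$ makes $N=S_\chi\otimes S_\chi$ an object of $\mathcal C_0$, and the projection $M\to N$ intertwines $\Theta_M$ and $\Theta_N$. Hence the identity
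\[
\beta(f_1)\beta(f_2)=\beta\,\mathrm m\,\Theta_N(f_1\otimes f_2)
\]
holds for $f_1,f_2\in S_\chi$. We conclude as in Theorem~\ref{t-duflo}.
\end{proof}

For $\chi=0$, the target in Theorem~\ref{t-red} is the Hochschild cohomology of the restricted enveloping algebra.

\section{Examples}\label{s-3}

In this section $k$ is a field of characteristic $p>0$. If the class of $\g$ is less than $p$, then Theorem~\ref{t-duflo} and Lemma~\ref{l-p} determine the $p$-th power of every central element: for an invariant $f=\sum_\alpha f_\alpha\, e_1^{\alpha_1}\cdots e_n^{\alpha_n}$ we have
\begin{equation}\label{eq-frob}
\beta(f)^p=\beta(f^p)=\sum_\alpha f_\alpha^p\,e_1^{p\alpha_1}\cdots e_n^{p\alpha_n}.
\end{equation}
The counterexamples below come from an additional term in this relation, which appears in class $p$ and changes the singularities of the center.

\subsection{Nilradicals of Borel subalgebras}\label{ss-3-1}

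Let $\mathfrak n$ be the span of the positive root vectors in a Chevalley basis of a simple Lie algebra with Coxeter number $h$. Weighting root vectors by their heights shows that $\mathfrak n$ has depth at most $h-1$. Theorem~\ref{t-duflo} therefore applies to $\mathfrak n$ over $\mathbb Z[1/(h-1)!]$, and Theorems~\ref{t-duflo} and~\ref{t-red} apply over $k$ when $p\geq h$. In this range of characteristics, this extends the isomorphism of \cite{BS} to all types and all cohomological degrees. The same holds for every subquotient of $\mathfrak n$ over $k$.

\subsection{A Lie algebra of class $p$ in odd characteristic}\label{ss-3-2}

Let $p$ be odd. Let $\g$ have the basis $x,v_1,\dots,v_{p-1},t,z$, and write $v_p=t$. The non-zero brackets of basis vectors are, up to antisymmetry,
\[
[x,v_i]=v_{i+1},\qquad [v_i,v_{p-i}]=(-1)^iz,\qquad 1\leq i\leq p-1.
\]
The elements $v_1,\dots,v_{p-1},z$ span a Heisenberg algebra, and $t$ is central. The Jacobi identity reduces to $[v_{i+1},v_j]+[v_i,v_{j+1}]=0$ for $i+j=p-1$, which holds. The Lie algebra $\g$ is graded by $\deg x=1$, $\deg v_i=i$ and $\deg z=p$. Since $(\ad x)^{p-1}v_1=t$, its class is exactly $p$. Its dimension is $p+2$.

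We define elements of $\Sy(\g)$, and elements of $\U(\g)$, by the same formulas
\[
q=\frac12\sum_{i=1}^{p}(-1)^iv_iv_{p+1-i}=-tv_1+Q(v),\qquad \omega=zx-q,
\]
where
\[
Q(v)=\frac12\sum_{i=2}^{p-1}(-1)^iv_iv_{p+1-i}.
\]
Note that $v_i$ and $v_{p+1-i}$ commute in $\U(\g)$.

\begin{Lem}\label{l-cas}
The element $\omega$ is $\g$-invariant, both in $\Sy(\g)$ and in $\U(\g)$. It satisfies
\begin{equation}\label{eq-rel}
\omega^p=z^px^p+t^pv_1^p-Q(v^p)+\kappa\, z^{p-1}t^2,
\end{equation}
with $\kappa=0$ in $\Sy(\g)$ and $\kappa=1/2$ in $\U(\g)$. Here $Q(v^p)$ is obtained from $Q(v)$ by replacing each $v_i$ by $v_i^p$.
\end{Lem}

\begin{proof}
We compute in $\U(\g)$; the first paragraph is equally valid for the Poisson bracket of $\Sy(\g)$. For $1\leq j\leq p-1$, the two occurrences of $v_{p-j}$ in $q$ give
\[
[q,v_j]=\tfrac12\bigl((-1)^{p-j}+(-1)^{j+1}\bigr)[v_{p-j},v_j]\,v_{j+1}=zv_{j+1}.
\]
The sum $[x,q]$ telescopes to zero. Hence $\omega$ commutes with $x$ and with the $v_j$.

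The relation in $\Sy(\g)$ is clear. In $\U(\g)$ we have $\omega^p=z^px^p-q^p$, because $zx$ commutes with $q$. We compute $q^p$ by \eqref{eq-jac}, with $a=-tv_1$ and $b=Q(v)$. The operator $\ad(\lambda a+b)$ sends $v_j$ to $zv_{j+1}$ for $j\leq p-2$, and it sends $v_{p-1}$ to $\lambda zt$. Therefore
\[
\bigl(\ad(\lambda a+b)\bigr)^{p-1}(a)=-\lambda z^{p-1}t^2,\qquad
q^p=-t^pv_1^p+Q(v)^p-\tfrac12z^{p-1}t^2.
\]

It remains to show that $Q(v)^p=Q(v^p)$. By \eqref{eq-jac}, the difference is a combination of Lie monomials of length $p$ in the elements $v_iv_{p+1-i}$, $2\le i\le p-1$. Such a monomial has degree $p(p+1)$. On the other hand, the span $L$ of the $v_iv_j$ with $1\leq i,j\leq p-1$ satisfies $[L,L]\subset zL$. So the monomial lies in $z^{p-1}L$, which is concentrated in degrees at most $p(p+1)-2$. Hence it vanishes.
\end{proof}

For $\kappa\in k$, let $R_\kappa=k[z,t,X,V_1,\dots,V_{p-1},W]/(F_\kappa)$, where
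\[
F_\kappa=W^p-z^pX-t^pV_1+Q(V)-\kappa\, z^{p-1}t^2.
\]

\begin{Lem}\label{l-center}
We have $\Sy(\g)^\g\cong R_0$ and $\U(\g)^\g\cong R_{1/2}$.
\end{Lem}

\begin{proof}
Let $(D,\kappa)$ be $(\Sy(\g),0)$ or $(\U(\g),1/2)$. The elements $x^p$ and $v_i^p$ are invariant in $D$, since $(\ad\xi)^p=0$ for all $\xi\in\g$. By Lemma~\ref{l-cas}, there is a $k[z,t]$-algebra homomorphism
\[
\phi\colon R_\kappa\to D^\g,\qquad X\mapsto x^p,\quad V_i\mapsto v_i^p,\quad W\mapsto\omega.
\]

First we invert $z$. As $x=(\omega+q)/z$, the PBW theorem shows that $k[z^{\pm1},t,\omega]$ is a polynomial ring over $k[z^{\pm1}]$, and that $D[z^{-1}]$ is free over it on the ordered monomials in $v_1,\dots,v_{p-1}$. In this basis, $v_{p-i}$ acts as $\pm z\,\partial/\partial v_i$. Hence
\[
D[z^{-1}]^\g=k[z^{\pm1},t,\omega,v_1^p,\dots,v_{p-1}^p].
\]
In $R_\kappa[z^{-1}]$ the relation $F_\kappa=0$ eliminates $X$. So $\phi$ becomes an isomorphism after inverting $z$. Since $R_\kappa$ is free over $k[z,t,X,V]$, it follows that $\phi$ is injective.

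Next we reduce modulo $z$. The polynomial $W^p+Q(V)-t^pV_1$ has degree one in $V_1$, with coprime coefficients. Thus $R_\kappa/zR_\kappa$ is a domain. It is integral over $k[t,X,V]$, and this subring maps injectively to $D/zD$ by the PBW theorem. A non-zero ideal of a domain meets non-trivially any subring over which the domain is integral. Hence $R_\kappa/zR_\kappa\to D/zD$ is injective.

Now let $d\in D^\g$, and write $z^md=\phi(r)$ with $m\geq0$ minimal. If $m>0$, the previous paragraph gives $r\in zR_\kappa$. As $D$ is a domain, this contradicts minimality. So $\phi$ is surjective.
\end{proof}

\begin{Thm}\label{t-odd}
For this Lie algebra $\g$ of class $p$, the $k$-algebras $\Sy(\g)^\g$ and $\U(\g)^\g$ are not isomorphic.
\end{Thm}

\begin{proof}
Let $T_\kappa$ be the quotient of $R_\kappa$ by the ideal generated by the partial derivatives of $F_\kappa$. This ideal is the Fitting ideal $\mathrm{Fitt}_{p+2}(\Omega_{R_\kappa/k})$, so $T_\kappa$ depends only on the $k$-algebra $R_\kappa$. Up to non-zero constants, the partial derivatives are
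\[
z^p,\quad t^p,\quad V_2,\dots,V_{p-1},\quad \kappa z^{p-2}t^2,\quad\kappa z^{p-1}t,
\]
together with $\partial F_\kappa/\partial W=0$. Modulo these, $F_\kappa$ is congruent to $W^p$. Therefore
\begin{align*}
T_0&=k[X,V_1]\otimes k[W,z,t]/(W^p,z^p,t^p),\\
T_{1/2}&=k[X,V_1]\otimes k[W,z,t]/(W^p,z^p,t^p,z^{p-2}t^2,z^{p-1}t).
\end{align*}
Each of these rings has a unique minimal prime. The localizations at these primes have lengths $p^3$ and $p(p^2-2p+3)$ respectively, and these numbers differ.
\end{proof}

\subsection{Characteristic two}\label{ss-3-3}

Let $p=2$, and let $\g$ be the free nilpotent Lie algebra of class $2$ on three generators $x,v_1,v_2$. Its center has the basis
\[
z=[v_1,v_2],\qquad t_1=[x,v_1],\qquad t_2=[x,v_2].
\]

\begin{Thm}\label{t-two}
The $k$-algebras $\Sy(\g)^\g$ and $\U(\g)^\g$ are not isomorphic.
\end{Thm}

\begin{proof}
The element $\omega=zx+t_2v_1+t_1v_2$ is invariant. In $\U(\g)$, any two of its three summands have commutator $zt_1t_2$. Hence $W=\omega$, $X=x^2$ and $V_i=v_i^2$ satisfy the equation
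\[
F_\kappa=W^2+z^2X+t_2^2V_1+t_1^2V_2+\kappa\, zt_1t_2=0,
\]
with $\kappa=0$ in $\Sy(\g)$ and $\kappa=1$ in $\U(\g)$.

The proof of Lemma~\ref{l-center} applies with $t_1,t_2$ in place of $t$. Indeed, after inverting $z$ the invariants are $k[z^{\pm1},t_1,t_2,\omega,v_1^2,v_2^2]$, and modulo $z$ the polynomial $F_\kappa$ has degree one in $V_1$, with coprime coefficients. So the two rings are $k[z,t_1,t_2,X,V_1,V_2,W]/(F_\kappa)$, for $\kappa=0$ and $\kappa=1$. Their quotients by the Jacobian ideals are
\[
k[X,V_1,V_2]\otimes k[W,z,t_1,t_2]/(W^2,z^2,t_1^2,t_2^2,\kappa zt_1,\kappa zt_2,\kappa t_1t_2).
\]
The length at the minimal prime is $16$ for $\kappa=0$ and $8$ for $\kappa=1$. We conclude as in Theorem~\ref{t-odd}.
\end{proof}

Theorems~\ref{t-odd} and~\ref{t-two} show that condition $(iii)$ of Theorem~\ref{main} fails for every $c\geq p$. This completes the proof of Theorem~\ref{main}. For $p=2$ and $p=3$ our examples have dimensions $6$ and $5$; generators of the center in dimension at most six have been studied in \cite{JS2}.

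\subsection{A remark on the nilpotency assumption}\label{ss-3-4}

Without nilpotency, no lower bound on $p$ ensures that the two rings of invariants are isomorphic. Let $k$ be algebraically closed, $p\geq5$ and $\g=\mathfrak{sl}_2$. By the classical descriptions of these rings, see \cite{RS,V}, the center of $\U(\g)$ and the ring $\Sy(\g)^\g$ are the coordinate rings of the hypersurfaces
\[
W\bigl(W^{(p-1)/2}-1\bigr)^2=Z^2+4XY\qquad\text{and}\qquad W^p=Z^2+4XY.
\]
The first has $(p-1)/2$ singular points, and the second has only one.

\begin{thebibliography}{BoS}

\bibitem[AM]{AM} A.~Alekseev and E.~Meinrenken, {\em On the Kashiwara--Vergne conjecture}, Invent. Math. {\bf 164} (2006), 615--634.

\bibitem[BS]{BS} O.~Ben-Shimol, {\em On Dixmier--Duflo isomorphism in positive characteristic: the classical nilpotent case}, J. Algebra {\bf 382} (2013).

\bibitem[BoS]{BoS} M.~Boyarchenko and M.~Sabitova, {\em The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. {\bf 165} (2008), 67--91.

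\bibitem[BV]{BV} A.~Braun and G.~Vernik, {\em On the center and semi-center of enveloping algebras in prime characteristic}, J. Algebra {\bf 322} (2009), 1830--1858.

\bibitem[Di]{Di} J.~Dixmier, {\em Sur l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente}, Arch. Math. {\bf 10} (1959), 321--326.

\bibitem[Du]{Du} M.~Duflo, {\em Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 10} (1977), 265--288.

\bibitem[FP]{FP} E.~M.~Friedlander and B.~J.~Parshall, {\em Rational actions associated to the adjoint representation}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 20} (1987), 215--226.

\bibitem[G]{G} A.~Grothendieck, {\em Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. (2) {\bf 9} (1957), 119--221.

\bibitem[J]{J} N.~Jacobson, {\em Lie algebras}, Interscience, New York, 1962.

\bibitem[JS1]{JS1} V.~L.~de Jesus and C.~Schneider, {\em The center and invariants of standard filiform Lie algebras}, J. Algebra (2023).

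\bibitem[JS2]{JS2} V.~L.~de Jesus and C.~Schneider, {\em The center of the universal enveloping algebras of small-dimensional nilpotent Lie algebras in prime characteristic}, Beitr. Algebra Geom. (2023).

\bibitem[KV]{KV} M.~Kashiwara and M.~Vergne, {\em The Campbell--Hausdorff formula and invariant hyperfunctions}, Invent. Math. {\bf 47} (1978), 249--272.

\bibitem[K]{K} M.~Kontsevich, {\em Deformation quantization of Poisson manifolds}, Lett. Math. Phys. {\bf 66} (2003), 157--216.

\bibitem[L]{L} M.~Lazard, {\em Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 71} (1954), 101--190.

\bibitem[PT]{PT} M.~Pevzner and C.~Torossian, {\em Isomorphisme de Duflo et la cohomologie tangentielle}, J. Geom. Phys. {\bf 51} (2004).

\bibitem[PS]{PS} A.~Premet and S.~Skryabin, {\em Representations of restricted Lie algebras and families of associative $\mathcal L$-algebras}, J. Reine Angew. Math. {\bf 507} (1999), 189--218.

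\bibitem[RS]{RS} A.~N.~Rudakov and I.~R.~Shafarevich, {\em Irreducible representations of a simple three-dimensional Lie algebra over a field of finite characteristic}, Mat. Zametki {\bf 2} (1967), 439--454.

\bibitem[V]{V} F.~D.~Veldkamp, {\em The center of the universal enveloping algebra of a Lie algebra in characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 5} (1972), 217--240.

\end{thebibliography}

\end{document}
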